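# Necessary and Sufficient Conditions for Light and Superlight Sterile Neutrinos in the Minimal Radiative Inverse Seesaw Model

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine which light neutrino masses and mixings the Minimal Radiative Inverse Seesaw Model can produce at one loop, without expanding in the active-sterile mixing. Six nonzero masses and a mixing matrix are realized if and only if a $3\times3$ matrix built from them is diagonalizable, with the inverse loop factors of the heavy singlets as eigenvalues. This fixes the heavy masses and gives the Dirac mass matrices in closed form. The attainable spectra are characterized by three inequalities, with one set for degenerate heavy singlets and another for three distinct heavy masses. For degenerate singlets of mass $m_W$, neither benchmark spectrum proposed by Dev and Pilaftsis can be obtained, and a keV Dark Matter state excludes any other sterile neutrino between $5\times10^{-5}$ eV and 10 eV. For any three distinct heavy masses, both spectra are obtained exactly, with arbitrarily small Dark Matter mixing, at the cost of a cancellation that we bound.

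## I. INTRODUCTION

Neutrino oscillation data are well described by three active states. For a normal hierarchy, the two larger masses are $m_{\rm sol}\simeq8.7$ meV and $m_{\rm atm}\simeq50$ meV. Searches for additional sterile states cover a wide range of masses. At the eV scale, MicroBooNE [1] and KATRIN [2] have excluded much of the region suggested by the short-baseline (SBL) anomalies. Superlight states, with splittings comparable to the known ones or smaller [3], are now being probed by JUNO [4]. A keV state remains a Dark Matter (DM) candidate, provided that its mixing is very small [5].

A theory of such states should explain why a gauge singlet is light. One way is to let the seesaw mechanism act on singlets as well [6]. With three right-handed neutrinos $\nu_R$ and three further singlets $S_L$, consider the mass matrix

$$
{\cal M}_\nu=\begin{pmatrix}0&M_D&0\\ M_D^{\sf T}&\mu_R&M_N^{\sf T}\\ 0&M_N&0\end{pmatrix}
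\tag{1}
$$

in the basis $\{(\nu_L)^C,\nu_R,(S_L)^C\}$. For large $\mu_R$, three states are heavy and three acquire seesaw masses. The remaining three are massless at the tree level and obtain masses from $Z$ and Higgs loops [7,8]. This is the Minimal Radiative Inverse Seesaw Model (MRISM) [9].

Dev and Pilaftsis [10] proposed that the MRISM accommodates a keV state together with either two eV states, or one eV state and one superlight state. They assumed degenerate heavy singlets and numerically minimized the residual of three matrix consistency conditions. A later study of the same texture [11] uses their perturbative mass formulae. The importance of the loop term was also stressed in [12], and the Casas–Ibarra parametrization [13] has been extended to one loop at leading order in the active-sterile mixing [14]. For the type-I seesaw, there are parametrizations that are exact in the mixing [15], as well as singular-value bounds on the spectrum [16]. To our knowledge, none of these works determines which light spectra and mixings the MRISM can produce.

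Here we answer this question by solving the consistency conditions analytically, for arbitrary heavy masses. The solution shows that the benchmarks of [10] cannot be realized with the heavy masses assumed there, and it shows how to realize their spectra exactly.

Section II sets up the effective mass matrix, and Section III solves the case of one flavour. Section IV contains the three-flavour results. Section V applies them to benchmark scenarios, and Section VI concludes. The two longer proofs are given in Appendices A and B.

## II. THE LIGHT STATES OF THE MRISM

We choose a basis in which $\mu_R={\rm diag}(\mu_1,\mu_2,\mu_3)$, with $0<\mu_1\le\mu_2\le\mu_3$. For $M_D,M_N\ll\mu_1$, the one-loop mass matrix of the six light states is [7–10]

$$
{\cal M}=-\begin{pmatrix}M_D\\ M_N\end{pmatrix}\mu_R^{-1}\begin{pmatrix}M_D^{\sf T}&M_N^{\sf T}\end{pmatrix}
+\begin{pmatrix}M_D\,\mu_R^{-1}E\,M_D^{\sf T}&0\\0&0\end{pmatrix}.
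\tag{2}
$$

Here $E={\rm diag}(\epsilon_1,\epsilon_2,\epsilon_3)$, with $\epsilon_k=\epsilon(\mu_k)$ and

$$
\epsilon(\mu)=\frac{\alpha_W}{16\pi m_W^2}\left[m_H^2\,\ell\!\left(\frac{\mu^2}{m_H^2}\right)+3m_Z^2\,\ell\!\left(\frac{\mu^2}{m_Z^2}\right)\right],\qquad \ell(x)=\frac{x\ln x}{x-1}.
\tag{3}
$$

The function $\epsilon$ is called $x_Rf(x_R)$ in [10]. It is positive and strictly increasing. One has $\epsilon(m_W)=3.3\times10^{-3}$, and $\epsilon\simeq8.5\times10^{-3}\ln(\mu/103~{\rm GeV})$ for $\mu\gg m_H$. We assume $\epsilon_k<1$. Throughout, "exact" means exact for the matrix (2).

Defining $A=-iM_D\mu_R^{-1/2}$ and $B=-iM_N\mu_R^{-1/2}$, we can write (2) in active and sterile blocks as

$$
{\cal M}=\begin{pmatrix}{\cal M}_{aa}&{\cal M}_{as}\\ {\cal M}_{sa}&{\cal M}_{ss}\end{pmatrix}
=\begin{pmatrix}A(1-E)A^{\sf T}&AB^{\sf T}\\ BA^{\sf T}&BB^{\sf T}\end{pmatrix}.
\tag{4}
$$

We call a symmetric matrix *realized* if it has this form for some complex $A$ and $B$. It is convenient to introduce

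$$
\rho_k=\frac{1-\sqrt{1-\epsilon_k}}{1+\sqrt{1-\epsilon_k}}\simeq\frac{\epsilon_k}{4},\qquad\text{so that}\qquad \epsilon_k=\frac{4\rho_k}{(1+\rho_k)^2}.
\tag{5}
$$

For degenerate singlets we drop the index $k$. At $\mu=m_W$, we have $\rho=8.3\times10^{-4}$.

The tree and loop terms in (2) have opposite signs, as in [8,14]. Ref. [10] adds them with equal signs, which amounts to $\epsilon\to-\epsilon$. Our bound (27) then holds with $|\rho|$, whose value at $\mu=m_W$ changes by less than 1%. The exclusion of the benchmarks therefore does not depend on this sign.

Finally, we write

$$
{\cal M}={\cal U}^*\,{\rm diag}(m_1,\dots,m_6)\,{\cal U}^\dagger,\qquad C_{ij}=\sum_{\alpha=e,\mu,\tau}U^*_{\alpha i}U_{\alpha j},
\tag{6}
$$

where ${\cal U}$ is unitary with columns $u_i$, so that ${\cal M}u_i=m_iu_i^*$. We always order the masses as $m_1\le\dots\le m_6$, whether the states are mostly active or mostly sterile. The active fraction of state $i$ is $\sin^2\theta_i=C_{ii}$, and $\|\cdot\|$ denotes the Euclidean or operator norm.

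## III. THE SINGLE FLAVOUR CASE

For one flavour, $A$ and $B$ are numbers $a$ and $b$, which can be made non-negative by rephasing. The matrix (4) then has non-negative trace and determinant $-\epsilon a^2b^2$. Its eigenvalues are $m_+$ and $-m_-$, with $m_+\ge m_-\ge0$. If the heavier eigenvector is $(\sin\theta,\cos\theta)$, then

$$
{\cal M}_{as}=(m_-+m_+)\sin\theta\cos\theta,\qquad m_-m_+=\epsilon\,{\cal M}_{as}^2 .
\tag{7}
$$

The masses therefore fix the mixing:

$$
\sin^22\theta=\frac{4}{\epsilon}\,\frac{m_-m_+}{(m_-+m_+)^2}.
\tag{8}
$$

Conversely, suppose that (8) holds with $m_->0$. Then ${\cal M}_{aa}{\cal M}_{ss}=(1-\epsilon){\cal M}_{as}^2\ne0$, and the matrix is realized by

$$
b^2=m_+\cos^2\theta-m_-\sin^2\theta,\qquad a=\frac{(m_-+m_+)\sin\theta\cos\theta}{b}.
\tag{9}
$$

For $m_-=0$, one takes $a=0$ and $b^2=m_+$.

Comparing (8) with (5), we see that a pair of masses is attainable precisely when $m_-\le\rho\,m_+$. The two solutions $\theta$ and $\pi/2-\theta$ correspond to a sterile state that is heavier or lighter than the active one.

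## IV. THE THREE FLAVOUR CASE

### A. Six massive neutrinos

For $m_1>0$, we define the $3\times3$ matrix

$$
\Xi={\cal M}_{as}({\cal M}^{-1})_{sa}=1-{\cal M}_{aa}({\cal M}^{-1})_{aa}.
\tag{10}
$$

It depends only on the masses and on the active rows of ${\cal U}$:

$$
\Xi_{\alpha\beta}=\delta_{\alpha\beta}-\sum_{i,j}\frac{m_i}{m_j}\,U^*_{\alpha i}\,C_{ij}\,U_{\beta j}.
\tag{11}
$$

Suppose first that ${\cal M}$ is realized. With $G={\rm diag}(A,B)$, which must be invertible, we have

$$
{\cal M}=G\begin{pmatrix}1-E&1\\1&1\end{pmatrix}G^{\sf T},\qquad
{\cal M}^{-1}=G^{-\sf T}\begin{pmatrix}-E^{-1}&E^{-1}\\E^{-1}&1-E^{-1}\end{pmatrix}G^{-1}.
\tag{12}
$$

It follows that

$$
\Xi=A\,E^{-1}A^{-1}.
\tag{13}
$$

Conversely, let ${\cal M}$ be any invertible symmetric matrix for which $\Xi=ZE^{-1}Z^{-1}$ with some $Z$. Since $\Xi$ has neither 0 nor 1 as an eigenvalue, (10) shows that ${\cal M}_{as}$ and $({\cal M}^{-1})_{aa}$ are invertible. So is ${\cal M}_{ss}$, because $\det({\cal M}^{-1})_{aa}=\det{\cal M}_{ss}/\det{\cal M}$. Introduce the symmetric matrices

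$$
K={\cal M}_{as}{\cal M}_{ss}^{-1}{\cal M}_{sa},\qquad \Sigma={\cal M}_{aa}-K.
\tag{14}
$$

The Schur complement formula gives $({\cal M}^{-1})_{aa}=\Sigma^{-1}$, and hence $\Xi=-K\Sigma^{-1}$. In particular, $\Xi K$ is symmetric. Thus $D=Z^{-1}KZ^{-\sf T}$ and $E^{-1}D$ are both symmetric, which means that $D$ commutes with $E$.

Being invertible, $D$ has a square root that is a polynomial in $D$. This root is symmetric and commutes with $E$. Set

$$
A=ZD^{1/2},\qquad B={\cal M}_{sa}A^{-\sf T},\qquad M_D=iA\mu_R^{1/2},\qquad M_N=iB\mu_R^{1/2}.
\tag{15}
$$

Then $AA^{\sf T}=K$ and (13) holds, so $\Sigma=-\Xi^{-1}K=-AEA^{\sf T}$. Consequently ${\cal M}_{aa}=A(1-E)A^{\sf T}$. Moreover, $AB^{\sf T}={\cal M}_{as}$ and $BB^{\sf T}={\cal M}_{sa}K^{-1}{\cal M}_{as}={\cal M}_{ss}$. We have proved the following.

**Result 1.** *Six nonzero masses and a mixing matrix are realized with heavy masses $\mu_k$ if and only if $\Xi$ is diagonalizable with eigenvalues $1/\epsilon(\mu_k)$. The model parameters are then given by (15).*

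Since $\epsilon(\mu)$ is monotonic, the light masses and mixings determine the heavy masses in principle. When these are distinct, (13) and $AA^{\sf T}=K$ fix $A$ and $B$ up to common signs of their columns. The trace of (13) gives the sum rule

$$
\sum_{k=1}^3\frac1{\epsilon(\mu_k)}=3-\sum_{i,j=1}^6\frac{m_i}{m_j}\,C_{ij}^2 .
\tag{16}
$$

Rotations among the sterile fields do not enter (11). The purely sterile mixing angles are thus basis dependent, and the model does not predict them.

### B. One massless neutrino

The benchmarks of [10] have $m_1=0<m_2$. We take $M_N$ to be invertible, since otherwise one combination of the $S_L$ is a free field. The factorization in (12) then shows that $m_1=0$ requires $\det A=0$. A null vector of $A^{\sf T}$ is a purely active null vector of ${\cal M}$. The massless state is therefore purely active, so that

$$
C_{1j}=0\qquad(j=2,\dots,6).
\tag{17}
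$$

Removing this state leaves an invertible $5\times5$ matrix with two active and three sterile fields, and $A$ becomes a $2\times3$ matrix. Let $\Xi'$, $K$ and $\Sigma$ be the $2\times2$ matrices defined by (10) and (14) for this system. Degenerate singlets would require $\Xi'=\epsilon^{-1}1$. We now show that distinct heavy masses generically impose no condition beyond (17).

Assume that ${\cal M}_{ss}$ and $K$ are invertible and that $\Xi'=-K\Sigma^{-1}$ has two different eigenvalues $\xi_1,\xi_2$. Write $\Xi'=Z\,{\rm diag}(\xi_1,\xi_2)Z^{-1}$. Since $\Sigma$ and $\Xi'\Sigma$ are symmetric, $Z^{-1}\Sigma Z^{-\sf T}$ is diagonal. After rescaling the columns of $Z$, we have

$$
\Sigma=-ZZ^{\sf T},\qquad K=Z\,{\rm diag}(\xi_1,\xi_2)\,Z^{\sf T}.
\tag{18}
$$

We use the classical bordering construction [17], here with complex entries. Let $p(x)=\prod_k(x-1/\epsilon_k)$ and

$$
Y=\begin{pmatrix}\xi_1&0&y_1\\0&\xi_2&y_2\\y_1&y_2&z\end{pmatrix},\qquad
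y_1^2=\frac{p(\xi_1)}{\xi_2-\xi_1},\quad y_2^2=\frac{p(\xi_2)}{\xi_1-\xi_2},\quad z=\sum_k\frac1{\epsilon_k}-\xi_1-\xi_2 .
\tag{19}
$$

The characteristic polynomial of $Y$ agrees with $p$ in its two leading coefficients and at $x=\xi_1,\xi_2$, so it equals $p$. A symmetric matrix with distinct eigenvalues is diagonalized by a complex orthogonal matrix. Hence $Y=OE^{-1}O^{\sf T}$ with $OO^{\sf T}=1$.

Let $\widetilde O$ consist of the first two rows of $O$, and set

$$
A=Z\,\widetilde O\,E^{-1/2},\qquad B={\cal M}_{sa}K^{-1}A+q\,n^{\sf T}.
\tag{20}
$$

Then $AA^{\sf T}=K$ and $AEA^{\sf T}=-\Sigma$, which reproduces ${\cal M}_{aa}$. The vectors $n$ and $q$ are defined as follows.

- The vector $n$ satisfies $An=0$ and $n^{\sf T}n=1$. This normalization is possible because $AA^{\sf T}$ is invertible.
- The vector $q$ satisfies $qq^{\sf T}={\cal M}_{ss}-{\cal M}_{sa}K^{-1}{\cal M}_{as}$. The right-hand side is symmetric and has rank at most one, since it annihilates the two independent columns of ${\cal M}_{ss}^{-1}{\cal M}_{sa}$.

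With these choices, $AB^{\sf T}={\cal M}_{as}$ and $BB^{\sf T}={\cal M}_{ss}$, so ${\cal M}$ is realized.

It remains to see when our assumptions hold. Suppose that three of the massive states have linearly independent sterile components, and that their active components span the active plane. Absorb the Majorana phases into $m_2,\dots,m_6$ and regard these as independent complex variables. Then $\det{\cal M}_{ss}$, $\det K$ and the discriminant of $\Xi'$ are rational functions of them. None vanishes identically:

1. Keep only the masses $\widehat m$ of the three chosen states. Then ${\cal M}_{ss}=U_s^*\widehat mU_s^\dagger$ and $K=R^*\widehat mR^\dagger$, where $U_s$ is invertible and $R$ has rank two. Both determinants are nonzero polynomials, the second by the Cauchy–Binet formula.
2. One of these states has $0<C_{jj}<1$. As $m_j\to\infty$, the matrix $\Xi'/m_j$ tends to a matrix of rank at most one with trace $-\sum_{i\ne1,j}C_{ji}^2/m_i$. This is not identically zero, because $\sum_{i\ne j}|C_{ji}|^2=C_{jj}(1-C_{jj})>0$. The limit therefore generically has two different eigenvalues.

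A nonzero polynomial vanishes only on a set of measure zero in the torus of phases. We arrive at the following statement.

**Result 2.** *Let the three heavy masses be distinct. Take any spectrum with $m_1=0<m_2$, and any mixing that obeys (17) and the rank condition above. For almost every choice of Majorana phases, these data are realized by (19) and (20).*

This freedom has a price. In every realization, (18) implies that $A$ has the form (20) with $\widetilde O\widetilde O^{\sf T}=1$. Therefore

$$
\xi_j=\sum_k\frac{\widetilde O_{jk}^2}{\epsilon_k},\qquad \sum_k\frac{|\widetilde O_{jk}|^2}{\epsilon_k}\ge\frac1{\epsilon_3}.
\tag{21}
$$

When $|\xi_j|\epsilon_3\ll1$, the tree-level contributions of the three singlets must cancel to a relative accuracy of $|\xi_j|\epsilon_3$ or better.

### C. The attainable spectra

We next eliminate the mixing and ask which masses can occur. Let $J={\rm diag}(1_3,-1_3)$, and for $m_1>0$ define

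$$
\Lambda=-{\cal M}^{-1}J{\cal M}J.
\tag{22}
$$

Since $J\Lambda J=\Lambda^{-1}$, the sum $\Lambda+\Lambda^{-1}$ is block diagonal. Using (10), we find

$$
\Lambda+\Lambda^{-1}=4\begin{pmatrix}\Xi^{\sf T}&0\\0&({\cal M}^{-1})_{sa}{\cal M}_{as}\end{pmatrix}-2 .
\tag{23}
$$

The two blocks have the same eigenvalues $\xi_k$, and $\Lambda$ is similar to its inverse. The eigenvalues of $\Lambda$ are thus $\lambda_k^{\pm1}$, where $\lambda_k+\lambda_k^{-1}=4\xi_k-2$. By (5), $\xi_k=1/\epsilon_k$ corresponds to $\lambda_k=1/\rho_k$.

The inequalities of Weyl and Horn [18] state the following. The product of the $r$ largest eigenvalue moduli of $XX'$ is at most the product of the $r$ largest singular values of $X$, times the same product for $X'$. Taking $X={\cal M}^{-1}$ and $X'=J{\cal M}J$, we obtain

$$
\frac{m_1}{m_6}\le\rho_1,\qquad \frac{m_1m_2}{m_5m_6}\le\rho_1\rho_2,\qquad \frac{m_1m_2m_3}{m_4m_5m_6}\le\rho_1\rho_2\rho_3 .
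\tag{24}
$$

These hold for all heavy masses, and trivially for $m_1=0$. Horn's converse theorem for unconstrained matrices [18] does not apply to the special form (22). In Appendix A we prove that (24) is nevertheless sufficient when the $\mu_k$ are distinct.

Degenerate singlets are more restrictive. With $\eta=\sqrt{1-\epsilon}=(1-\rho)/(1+\rho)$, Eq. (4) gives

$$
{\cal M}+\rho\,J{\cal M}J=(1+\rho)\begin{pmatrix}\eta A\\B\end{pmatrix}\begin{pmatrix}\eta A^{\sf T}&B^{\sf T}\end{pmatrix}.
\tag{25}
$$

The kernel ${\cal N}$ of this matrix has dimension at least three, and

$$
{\cal M}v=-\rho\,J{\cal M}Jv\qquad(v\in{\cal N}).
\tag{26}
$$

For $k=1,2,3$, require $v\perp u_i$ for $i<k$ and $Jv\perp u_i$ for $i>k+3$. These are two linear conditions in total, so a unit vector $v\in{\cal N}$ satisfies them. Then $m_k\le\|{\cal M}v\|=\rho\|{\cal M}Jv\|\le\rho\,m_{k+3}$, that is,

$$
m_1\le\rho\,m_4,\qquad m_2\le\rho\,m_5,\qquad m_3\le\rho\,m_6 .
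\tag{27}
$$

Conversely, any such spectrum is produced by three copies of the solution of Section III, applied to the pairs $(m_k,m_{k+3})$.

**Result 3.** *Let $m_2>0$. For degenerate heavy singlets, six masses are attainable if and only if they satisfy (27). For three distinct heavy masses, they are attainable if and only if they satisfy (24).*

The two regions differ considerably. For instance, (24) allows $m_2=m_3=m_4=m_5$, whereas (27) forbids it. The allowed region is discontinuous at degeneracy because complex orthogonal matrices such as $O$ are unbounded.

## V. BENCHMARK SCENARIOS

Let the heaviest light state be the DM candidate, with $\theta_6<\pi/4$. For degenerate singlets, a small $\theta_6$ strengthens (27). We show in Appendix B that

$$
m_1\le\rho\,m_6\sin^22\theta_6,\qquad m_k\le\rho\left(\frac{m_{k+2}}{\cos2\theta_6}+\delta\right)\quad(k=2,3),
\tag{28}
$$

where $\delta=(m_5+m_6)\sin^22\theta_6$. We take $m_6\ge1$ keV and $m_6\sin^22\theta_6\le10^{-3}$ eV, which is generous compared with the X-ray and overproduction limits reviewed in [5]. Then $\delta\le2$ meV, and $\cos2\theta_6=1$ to better than one part in $10^6$.

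Any three of the masses $m_2,\dots,m_5$ include one of the pairs $(m_2,m_4)$ and $(m_3,m_5)$. Apply this to $m_{\rm sol}$, $m_{\rm atm}$ and a sterile mass $m_s$. For $\rho<0.16$, the two active masses are too close to form such a pair, so $m_s$ must be paired with one of them. If instead $m_s=m_1$, then $m_s\le\rho\delta$. In either case the interval

$$
\rho\,(m_{\rm atm}+\delta)<m_s<\frac{m_{\rm sol}}{\rho}-\delta
\tag{29}
$$

is forbidden. It contains the range from $5\times10^{-5}$ eV to 10 eV for $\mu=m_W$, and the range from $3\times10^{-4}$ eV to 1.7 eV for $\mu=1$ TeV. As a condition on masses it is sharp for $\theta_6\to0$, since both endpoints are reached by the solution of Section III.

We now return to the scenarios of [10]. Their SBL inputs are disfavoured by present data [1,2], and we use them only to test what the model can realize.

### A. The (3+2+1) Case

The spectrum of this scenario is

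$$
(m_1,\dots,m_6)=(0,\ 0.00866,\ 0.0497,\ 0.959,\ 4.12,\ 10^3)~{\rm eV}.
\tag{30}
$$

Here $m_2/m_5=2.1\times10^{-3}$, which exceeds $\rho(m_W)$ by a factor of 2.5. By (27), no $M_D$ and $M_N$ reproduce (30) at the point $\mu_R=m_W1_3$ used in [10], whatever the mixing.

The residual minimized in [10] is normalized to ${\cal M}_{aa}$. For degenerate singlets, the matrix $\Sigma$ that carries the active masses equals $-\epsilon{\cal M}_{aa}/(1-\epsilon)$. A small residual therefore does not ensure that these masses are reproduced.

If the DM mixing is small, (28) requires $\rho\ge0.012$. Degenerate singlets must then be heavier than 20 TeV.

With distinct heavy masses the obstruction disappears. Choose a unitary $3\times3$ matrix $V_0$ of active mixing, whose first column describes the massless state. Choose also the $e$ and $\mu$ rows of the active-sterile block $R$. Eq. (17) fixes the remaining row:

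$$
U_{\tau j}=-\frac{U_{e1}^*U_{ej}+U_{\mu1}^*U_{\mu j}}{U_{\tau1}^*}\qquad(j=4,5,6).
\tag{31}
$$

For the inputs of [10], one finds $|U_{\tau4}|<0.6$ and $|U_{\tau5}|<0.45$ for any phases, so that $\|R\|<1$. The block $R$ has rank two. The rows of $\big((1-RR^\dagger)^{1/2}V_0,\ R\big)$ are orthonormal and can be completed to a unitary matrix whose sterile block is invertible.

Result 2 now applies. It realizes (30) and the prescribed SBL mixing elements exactly, for any three distinct heavy masses and for arbitrarily small DM mixing.

### B. The (4+1+1) Case

In this scenario the second state is the superlight sterile neutrino:

$$
(m_1,\dots,m_6)=(0,\ 0.00447,\ 0.00866,\ 0.0497,\ 0.959,\ 10^3)~{\rm eV}.
\tag{32}
$$

Now $m_2/m_5=4.7\times10^{-3}$, which exceeds $\rho(m_W)$ by a factor of 5.6. This benchmark is also excluded at the heavy mass used in [10].

Raising the degenerate mass does not help. For small DM mixing, (28) with $k=2$ requires $\rho\ge0.088$, or $\epsilon>0.29$. Eq. (3) reaches this value only for $\mu\gtrsim10^{17}$ GeV. Since the tree term in (2) has rank at most three, $m_3\le\epsilon\|M_D\|^2/\mu$. This would require $\|M_D\|>1$ TeV, which is a non-perturbative Yukawa coupling. Within the validity of (2), the scenario has no realization with degenerate singlets and viable DM.

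For distinct heavy masses, there is a simple explicit solution. Decouple the massless and keV states, and arrange the other four in two pairs of opposite CP parity, as in Section III.

- Pair the superlight state with the atmospheric one, giving the latter the sterile fraction 0.16 used in [10].
- Pair the solar state with the eV state, with $\sin\theta=0.28$. For the active angles of [10], the eV state then has $|U_{e5}|=0.15$ and $|U_{\mu5}|=0.17$, as assumed there.

The matrix $\Xi'$ is diagonal, with

$$
\xi_j=\frac{(m_-+m_+)^2}{4m_-m_+}\sin^22\theta\simeq1.8\quad\text{and}\quad8.1
\tag{33}
$$

for the two pairs. The matrices ${\cal M}_{ss}$ and $K$ are invertible, so (19) and (20) give $M_D$ and $M_N$ for any three distinct $\mu_k$. These conditions are open, and a small DM mixing compatible with (17) can be added.

For $\mu_3=10$ TeV, (21) requires a cancellation to 7% or better. Note also that a sterile admixture in the lightest state, as invoked for solar neutrinos in [3], needs $m_1\ne0$ by (17).

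### C. The (5+1) Case

Degenerate singlets do admit a scenario without cancellations, in which both remaining sterile states lie below the interval (29). Take $A=V_0^*\,{\rm diag}(a_k)$ and $B={\rm diag}(b_k)$, with $a_k$ and $b_k$ given by (9) for three pairs.

The first pair consists of the lightest active neutrino and the DM state. In the other two pairs, the *heavier* member is the solar or the atmospheric neutrino. If $\vartheta_k\ll1$ are the three active-sterile angles, (8) gives the lighter members the masses

$$
\rho\,m_6\sin^22\vartheta_1,\qquad \rho\,m_{\rm sol}\sin^22\vartheta_2,\qquad \rho\,m_{\rm atm}\sin^22\vartheta_3,
\tag{34}
$$

up to relative corrections of order $\rho$.

The active mixing matrix is $V_0\,{\rm diag}(\cos\vartheta_k)$, up to phases. All three angles are free, so standard three-neutrino oscillations are reproduced as closely as desired, and the five lightest masses sum to about 0.058 eV. Here the solar and atmospheric masses arise at the tree level, while the loop generates the two superlight sterile masses and the lightest active mass.

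## VI. CONCLUSIONS

We have solved the consistency conditions of the MRISM with three light sterile neutrinos. For six massive states, they reduce to an eigenvalue condition on the matrix $\Xi$, from which the heavy masses and Dirac matrices follow. The attainable spectra are exactly those obeying (27) for degenerate singlets, and (24) for three distinct heavy masses.

With degenerate singlets and keV DM, the model has a wide forbidden interval of sterile masses. For singlets at the electroweak scale, this interval contains both the eV and the superlight states of the benchmarks in [10]. With distinct heavy masses, both benchmark spectra are realized exactly.

Some questions remain open. When exactly two heavy masses coincide, Result 1 still applies, but we have shown only that (24) is necessary. We have not included higher loops, performed a global fit or computed the DM abundance. Our proofs use only the form (4) with $0<\epsilon_k<1$, so they would carry over to any improved evaluation of the loop factors that preserves this form.

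## APPENDIX A: SUFFICIENCY OF THE SPECTRAL INEQUALITIES

Let $\rho_1<\rho_2<\rho_3$. If $m_1=0$, Result 2 realizes every spectrum with $m_2>0$: one may use two mixed pairs and one decoupled sterile state. We therefore take $m_1>0$ and write

$$
P_r=\prod_{k=1}^r\frac{m_{7-k}}{m_k}\qquad(r=1,2,3).
$$

We construct a three-parameter family of real mass matrices with the given masses, and show that one member has the required $\Xi$. The proof uses the Brouwer degree [19], a standard tool for inverse eigenvalue problems [20]. We need that the degree is additive, that it is invariant under homotopies in which the boundary avoids the target, and that a nonzero degree implies a solution.

**The family.** Let $e_1,e_2,e_3,h_1,h_2,h_3$ be an orthonormal basis of $\mathbb R^6$. For $\tau\in Q=[0,\pi/2]^3$, put $c_r=\cos\tau_r$ and $s_r=\sin\tau_r$. Define the real symmetric matrix ${\cal M}(\tau)$ by the following eigenvectors and eigenvalues:

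| Eigenvector | Eigenvalue |
|---|---|
| $e_1$ | $+m_1$ |
| $c_2e_2+s_2e_3$ | $-m_2$ |
| $c_2e_3-s_2e_2$ | $+m_3$ |
| $h_3$ | $-m_4$ |
| $c_1h_2-s_1h_1$ | $+m_5$ |
| $c_1h_1+s_1h_2$ | $-m_6$ |

Let $J(\tau)$ exchange $e_1\leftrightarrow h_1$ and $e_2\leftrightarrow h_2$, and let

$$
Je_3=s_3e_3+c_3h_3,\qquad Jh_3=c_3e_3-s_3h_3 .
\tag{A1}
$$

This is a traceless orthogonal involution. Its two eigenspaces define three active and three sterile fields.

Let $\chi(\tau)\in\mathbb R^3$ list the coefficients of the characteristic polynomial of $\Xi$. By (23), $\chi$ is continuous and determines the spectrum of $\Lambda$. Let $\Pi_r(\tau)$ be the product of the $r$ largest eigenvalue moduli of $\Lambda$. The Weyl–Horn inequalities give $\Pi_r\le P_r$.

**(i) On the face $\tau_r=0$, one has $\Pi_r=P_r$.** The spans of $e_1,\dots,e_r$ and of $h_1,\dots,h_r$ are invariant under ${\cal M}$. They carry the $r$ smallest and the $r$ largest masses, respectively, and $J$ exchanges them. Hence $\Lambda$ preserves the first span, and its determinant there has modulus $P_r$.

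**(ii) On the face $\tau_r=\pi/2$, $\Lambda$ has a negative eigenvalue.** For $r=1,2,3$, consider respectively the span of $\{e_1,h_1\}$, of $\{e_3,h_3\}$ and of $\{h_3\}$. This subspace is invariant under both ${\cal M}$ and $J$, and ${\cal M}$ is definite on it. There, $-\Lambda$ is a product of two definite matrices of the same sign, so its eigenvalues are positive.

**(iii) If the six masses are distinct, $\Pi_r=P_r$ implies $\tau_r=0$.** The number $\Pi_r$ is the spectral radius of the exterior power $\wedge^r\Lambda$, while $P_r=\|\wedge^r{\cal M}^{-1}\|\,\|\wedge^r{\cal M}\|$. Each of these two norms is attained on a single line, spanned by the wedge of the $r$ lightest or the $r$ heaviest eigenvectors. Equality therefore forces $J$ to map the span of the $r$ heaviest eigenvectors onto that of the $r$ lightest. From the table and (A1), this means $s_r=0$.

**Constancy of the degree.** Let ${\cal D}$ be the set of pairs $(m,\lambda)$ with ordered positive masses and

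$$
\lambda_1>\lambda_2>\lambda_3>1,\qquad \lambda_1\cdots\lambda_r<P_r\quad(r=1,2,3).
\tag{A2}
$$

This set is convex in logarithmic variables, and hence path connected. Let $\chi_\lambda$ be the coefficients of the cubic with roots $(\lambda_k+2+\lambda_k^{-1})/4$.

If $\chi(\tau)=\chi_\lambda$, then $\Lambda$ has the positive eigenvalues $\lambda_k^{\pm1}$, and $\Pi_r<P_r$ for every $r$. By (i) and (ii), $\tau$ is not on the boundary of $Q$. The degree of $\chi$ on $Q$ at $\chi_\lambda$ is therefore defined and constant on ${\cal D}$.

**Value of the degree.** Fix six distinct masses. At $\tau=0$, the three largest eigenvalues of $\Lambda$ are $m_6/m_1>m_5/m_2>m_4/m_3>1$. The corresponding cubic has simple real roots, so $g_r=\ln(P_r/\Pi_r)$ are smooth coordinates on a neighbourhood of $\chi(0)$. Choose $t>0$ small enough that $\chi$ maps $Q_t=[0,t]^3$ into this neighbourhood.

By (i), $g_r=0$ on the face $\tau_r=0$ of $Q_t$. By (iii) and compactness, there is a $g_*>0$ such that $g_r\ge g_*$ on the face $\tau_r=t$, for each $r$.

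Take the target $g=(\gamma,\gamma,\gamma)$, with $0<\gamma<g_*$. The straight-line homotopy from $g(\tau)$ to $g_*\tau/t$ never takes this value on the boundary of $Q_t$. The degree of $\chi$ on $Q_t$ is thus $\pm1$.

By (iii), $\tau=0$ is the only preimage of $\chi(0)$ in $Q$. Compactness then shows that, for small $\gamma$, the target has no preimage outside $Q_t$. For small $\gamma$ it also satisfies (A2). The degree on $Q$ is therefore $\pm1$ at this point of ${\cal D}$, and hence at every point.

**Conclusion.** The equation $\chi(\tau)=\chi_\lambda$ has a solution whenever (A2) holds. If the masses satisfy (24), then $\lambda_k=\rho_k^{-1+\kappa}$ satisfies (A2) for $0<\kappa<1$. Letting $\kappa\to0$ and using the compactness of $Q$, we obtain a point $\tau$ at which $\Xi$ has the eigenvalues $1/\epsilon_k$. These are distinct, so $\Xi$ is diagonalizable, and Result 1 completes the proof.

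## APPENDIX B: BOUNDS IN THE PRESENCE OF A DARK MATTER STATE

We derive (28) for degenerate singlets. Write $u=u_6$, $c=\cos2\theta_6>0$ and $s=\sin2\theta_6$. Since $u^\dagger Ju=-c$, there is a unit vector $w\perp u$ such that

$$
Ju=-c\,u+s\,w.
\tag{B1}
$$

**The lightest mass.** We may assume $m_1>0$. Result 1 gives $\Xi=\epsilon^{-1}1$, so (23) becomes $\Lambda+\Lambda^{-1}=4/\epsilon-2$. Expand $w=\sum_{i\le5}w_iu_i$ and take the expectation value in $u$:

$$
\frac4\epsilon-2=-2c^2-s^2\sum_{i\le5}\left(\frac{m_i}{m_6}\,w_i^2+\frac{m_6}{m_i}\,w_i^{*2}\right).
\tag{B2}
$$

The sum has modulus at most $m_1/m_6+m_6/m_1$. Hence

$$
\sin^22\theta_6\ge\frac4\epsilon\,\frac{m_1m_6}{(m_1+m_6)^2}.
\tag{B3}
$$

The solution (8) saturates this bound. It is the analogue, with an extra factor $1/\epsilon$, of the familiar bound on the lightest neutrino mass in the type-I seesaw with keV DM [21]. Using (5) and $m_1\le\rho m_6$, we obtain $m_1\le\rho\,m_6s^2$.

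**The next two masses.** For $v\in{\cal N}$, write $v=\beta u+v_\perp$ and $Jv=\beta'u+(Jv)_\perp$, where $\perp$ denotes the part orthogonal to $u$. Define $\alpha=w^{\sf T}{\cal M}v_\perp$ and $\gamma=w^\dagger v_\perp$. These obey $|\alpha|\le m_5\|v_\perp\|$ and $|\gamma|\le\|v_\perp\|$.

Eq. (B1) gives $\beta'=-c\beta+s\gamma$. Multiplying (26) by $u^{\sf T}J$ gives $c\,m_6\beta-s\alpha=\rho\,m_6\beta'$. Solving these two equations, we find

$$
(1+\rho)\,c\,m_6\beta=s(\alpha+\rho m_6\gamma),\qquad (1+\rho)\,m_6\beta'=s(m_6\gamma-\alpha).
\tag{B4}
$$

The first relation implies $|\beta|\le(s/c)\|v_\perp\|$, and so $\|v\|\le\|v_\perp\|/c$. The second implies $m_6|\beta'|\le s(m_5+m_6)\|v_\perp\|$.

Now project (26) onto the orthogonal complement of $u^*$. The projection of $Ju^*$ has norm $s$, so

$$
\|{\cal M}v_\perp\|\le\rho\,\|{\cal M}(Jv)_\perp\|+\rho\,s\,m_6|\beta'|\le\rho\,\|{\cal M}(Jv)_\perp\|+\rho\,\delta\,\|v_\perp\|.
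\tag{B5}
$$

For $k=2$, choose a nonzero $v\in{\cal N}$ with $v\perp u_1$ and $Jv\perp u_5$. For $k=3$, choose it with $v\perp u_1,u_2$. In both cases,

$$
\|{\cal M}v_\perp\|\ge m_k\|v_\perp\|,\qquad \|{\cal M}(Jv)_\perp\|\le m_{k+2}\|v\|\le\frac{m_{k+2}}{c}\|v_\perp\|.
\tag{B6}
$$

Inserting these into (B5) and dividing by $\|v_\perp\|>0$ gives the remaining inequalities in (28).

## REFERENCES

[1] MicroBooNE Collaboration, Nature **648**, 64 (2025), arXiv:2512.07159.

[2] KATRIN Collaboration, Nature **648**, 70 (2025), arXiv:2503.18667.

[3] P. C. de Holanda and A. Y. Smirnov, Phys. Rev. D **69**, 113002 (2004); Phys. Rev. D **83**, 113011 (2011).

[4] M. C. Gonzalez-Garcia, M. Maltoni, J. P. Pinheiro and M. Tibana, arXiv:2612.23152; P. C. de Holanda, M. F. Miranda, G. A. Nogueira and O. L. G. Peres, arXiv:2612.39111.

[5] A. Boyarsky, M. Drewes, T. Lasserre, S. Mertens and O. Ruchayskiy, arXiv:1807.07938.

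[6] E. J. Chun, A. S. Joshipura and A. Y. Smirnov, Phys. Lett. B **357**, 608 (1995); S. K. Kang and C. S. Kim, Phys. Lett. B **646**, 248 (2007); H. Zhang, arXiv:1110.6838.

[7] A. Pilaftsis, Z. Phys. C **55**, 275 (1992).

[8] W. Grimus and L. Lavoura, Phys. Lett. B **546**, 86 (2002).

[9] P. S. B. Dev and A. Pilaftsis, arXiv:1209.4051.

[10] P. S. B. Dev and A. Pilaftsis, arXiv:1212.3808.

[11] S. Patra, U. Patel and P. Sahu, arXiv:2201.07441.

[12] J. Lopez-Pavon, S. Pascoli and C.-f. Wong, arXiv:1209.5342.

[13] J. A. Casas and A. Ibarra, Nucl. Phys. B **618**, 171 (2001).

[14] J. Lopez-Pavon, E. Molinaro and S. T. Petcov, arXiv:1506.05296; see also G. Miele, S. Morisi, E. Peinado and K. Qamar, arXiv:2604.06345.

[15] M. Blennow and E. Fernandez-Martinez, arXiv:1107.3992; G. C. Branco, J. T. Penedo, P. M. F. Pereira, M. N. Rebelo and J. I. Silva-Marcos, arXiv:1912.05875.

[16] F. Besnard, arXiv:1611.08591; W. Flieger and J. Gluza, arXiv:2004.00354.

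[17] R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed. (Cambridge University Press, 2013), Chapter 4.

[18] H. Weyl, Proc. Natl. Acad. Sci. USA **35**, 408 (1949); A. Horn, Proc. Natl. Acad. Sci. USA **36**, 374 (1950); Proc. Amer. Math. Soc. **5**, 4 (1954).

[19] K. Deimling, *Nonlinear Functional Analysis* (Springer, 1985), Chapter 1.

[20] S. Friedland, Linear Algebra Appl. **17**, 15 (1977).

[21] T. Asaka, S. Blanchet and M. Shaposhnikov, Phys. Lett. B **631**, 151 (2005).
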